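\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the optimal random-marginal rate]{A Short Proof of the Optimal Wasserstein Rate for Random Marginals of Log-Concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

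\begin{document}

\begin{abstract}
Consider a log-concave random vector in $\R^n$ with mean zero and identity
covariance, and its marginal $\mu_\Theta$ in a uniformly random direction. We
give a short proof of Hu's theorem
\[
 \E W_1(\mu_\Theta,\gamma_1)\le \frac Cn,
\]
and of the matching lower bound for exponential coordinates.

We replace the direction by a Gaussian vector. The mean square error of a test
function is then the integral of a kernel depending on a $2\times2$ Gram
matrix. Near the identity matrix this kernel is smooth, uniformly over all
measurable test functions of quadratic growth, so it never has to be computed.
A degree count due to Klartag leaves two monomials of its cubic Taylor
polynomial, and the thin-shell and third-moment inequalities bound them.
Testing on half-lines finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

Fix a random vector $X$ in $\R^n$ that is log-concave, centered and isotropic.
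This means that its law $\mu$ has a density $e^{-\mathcal V}$ with
$\mathcal V:\R^n\to\R\cup\{+\infty\}$ convex, and that
\[
 \E X=0,\qquad \E XX^T=I_n.
\]
For a unit vector $\theta$, denote by $\mu_\theta$ the law of $\ip X\theta$.
We compare it with the Gaussian law in the distance
\[
 W_1(\alpha,\beta)=\inf\{\E|U-V|:U\sim\alpha,\ V\sim\beta\}.
\]
The symbol $\gamma_k$ stands for the standard Gaussian measure on $\R^k$, and
$\Theta$ for a uniform point of $S^{n-1}$, independent of $X$. The letter $C$
denotes universal constants, not necessarily the same at each occurrence.

The study of typical marginals goes back to Sudakov \cite{Sudakov}. Anttila,
Ball and Perissinaki \cite{ABP} reduced their approximate normality for
symmetric convex bodies to concentration of $|X|$, and Klartag
\cite{KlartagCLT} proved the central limit theorem for all isotropic
log-concave laws. For independent coordinates with bounded fourth moments,
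Klartag and Sodin \cite[Theorem~1.1]{KS} found that the typical Kolmogorov
distance is $O(1/n)$. Bobkov, Chistyakov and G\"otze reached $(\log n)/n$ for
dependent coordinates, under symmetry and a second-order correlation condition
\cite{BCG}, or under a Poincar\'e inequality
\cite[Theorem~1.1]{BCGPoincare}.

The thin-shell theorem of Klartag and Lehec \cite{KL}, and its refinements by
Chen and Klartag \cite{CK} and Letwin \cite{Letwin}, have led to two results
without a logarithm. Hu \cite[Theorem~1.1]{Hu} proved that
$\E W_1(\mu_\Theta,\gamma_1)\le C/n$. Klartag \cite{Klartag} then obtained the
same rate in the Kolmogorov distance, through unweighted $L^2(\R)$ bounds for
distribution functions and densities. Those bounds do not by themselves give
Hu's theorem: cutting off the tails at $|t|\asymp\log n$ yields
$\sqrt{\log n}/n$ for $W_1$.

The purpose of this note is a simpler proof of Hu's theorem. We state it in
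mean-square form, which can also be extracted from the argument in \cite{Hu}.

\begin{theorem}\label{thm:main}
In every dimension $n\ge1$, each centered isotropic log-concave $X$ satisfies
\[
 \E W_1(\mu_\Theta,\gamma_1)
 \le\bigl(\E W_1(\mu_\Theta,\gamma_1)^2\bigr)^{1/2}\le\frac Cn.
\]
\end{theorem}

We also give a short proof that Hu's example \cite[Theorem~1.2]{Hu} attains
this order.

\begin{theorem}\label{thm:lower}
Suppose that $X_1+1,\dots,X_n+1$ are independent exponential variables of mean
one. Then
\[
 \liminf_{n\to\infty}\,n\,\E W_1(\mu_\Theta,\gamma_1)\ge\frac{3}{2\sqrt{2\pi}}.
\]
\end{theorem}

\begin{remark}[Ideas taken from earlier work]
Writing a squared error as a double integral of a kernel in $|x|^2$, $|y|^2$
and $\ip xy$, and expanding that kernel, is the strategy of both \cite{Hu} and
\cite{Klartag}. It has its roots in the work of Bobkov, Chistyakov and
G\"otze; see \cite{BCGexp}. From \cite[Section~2]{Klartag} we take the
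integration against $(\mu-\gamma_n)\otimes(\mu-\gamma_n)$ and the degree count
in Lemma~\ref{lem:cubic}, applied there to powers of $|x-y|^2$. Both papers
bound remainders by reverse H\"older inequalities, as we do. Gaussian
directions are a standard device: see D\"umbgen and Zerial \cite{DZ}, and
Reeves \cite{Reeves}, who uses the Gaussian law of two projected points to
compute variances. Polynomial approximation in the Gram matrix of independent
copies appears in Leeb's work \cite{Leeb} on conditional moments.
\end{remark}

\begin{corollary}
For $0<\delta<1$, the bound $W_1(\mu_\Theta,\gamma_1)\le C/(\sqrt\delta\,n)$
holds with probability at least $1-\delta$.
\end{corollary}

\begin{proof}
Apply Markov's inequality to $W_1(\mu_\Theta,\gamma_1)^2$.
\end{proof}

The simplification comes from not computing the kernel. The proofs in
\cite{Hu,Klartag} use particular $L^2$ distances whose spherical kernels have
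closed forms. With a Gaussian direction, the kernel of an arbitrary test
function is an integral against a Gaussian density on $\R^2$. It is therefore
smooth in the covariance matrix, with bounds that depend only on the growth of
the test function. This gives a single estimate for all measurable $h$ with
$|h(s)|\le1+s^2$. Since $(1+t^2)\mathbf 1_{(t,\infty)}$ is such a function for
every $t\ge0$, the same estimate supplies the decay in the tails that $W_1$
requires.

Thus the following parts of \cite{Hu} disappear: the separate analysis of the
direction-averaged law, the explicit spherical kernel, the truncation by large
deviation estimates, and the individual treatment of the linear, quadratic and
cubic terms. We need no Fourier analysis or negative moments, and small
dimensions require no separate argument.

\begin{remark}
We do not reprove the thin-shell and third-moment inequalities. Both follow
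from the quadratic-form inequality that is the external input of \cite{Hu}
(Remark~\ref{rem:letwin}), and we do not need the full strength of that
inequality. An input of thin-shell strength cannot be avoided, because
Theorem~\ref{thm:main} implies a dimension-free thin-shell bound
(Remark~\ref{rem:shell}). We do not use the recent resolution of the
Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}).
\end{remark}

Section~\ref{sec:basic} contains two identities. Section~\ref{sec:lower}
proves the lower bound and is not used afterwards. The quoted inequalities are
stated in Section~\ref{sec:inputs}, and Sections~\ref{sec:kernel}
and~\ref{sec:proof} complete the proof of Theorem~\ref{thm:main}.

\section{Two elementary identities}\label{sec:basic}

The first identity is classical \cite{Vallender}. If $\alpha$ and $\beta$ are
probability measures on the line with finite first moments, then
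\begin{equation}\label{eq:cdf}
 W_1(\alpha,\beta)=\int_\R\bigl|\alpha((-\infty,t])-\beta((-\infty,t])\bigr|\dd t.
\end{equation}

The second replaces $\Theta$ by a Gaussian vector. Let $g$ be centered
Gaussian in $\R^n$ with covariance $I_n/n$, and put
\[
 \nu=\mu-\gamma_n,\qquad H_g(t)=\nu\{x:\ip xg\le t\}.
\]

\begin{lemma}\label{lem:direction}
We have
\[
 \E W_1(\mu_\Theta,\gamma_1)^2=\E\Bigl(\int_\R|H_g(t)|\dd t\Bigr)^2.
\]
\end{lemma}

\begin{proof}
Write $g=|g|\Theta$, where $\Theta$ is uniform and independent of $|g|$. Every
marginal of $\gamma_n$ in a unit direction is $\gamma_1$. Hence \eqref{eq:cdf}
and the substitution $t=|g|s$ give
$\int|H_g(t)|\dd t=|g|\,W_1(\mu_\Theta,\gamma_1)$. Square, take expectations,
and use $\E|g|^2=1$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $G$ have law $\gamma_n$. For an isotropic vector $X$, set
\[
 V(X)=\E(|X|-\sqrt n)^2=2n-2\sqrt n\,\E|X|.
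\]

\begin{lemma}\label{lem:lower}
Every isotropic $X$ satisfies
\[
 \E W_1(\mu_\Theta,\gamma_1)\ge\frac{|V(X)-V(G)|}{\sqrt{2\pi}\,n}.
\]
\end{lemma}

\begin{proof}
Put $m=\E|\Theta_1|$, so that $\E|\ip x\Theta|=m|x|$ for all $x$. The function
$s\mapsto|s|$ is $1$-Lipschitz, so $W_1(\mu_\theta,\gamma_1)$ is at least
$\bigl|\E|\ip X\theta|-\E|\ip G\theta|\bigr|$. Averaging over $\theta$ gives
\[
 \E W_1(\mu_\Theta,\gamma_1)\ge m\,\bigl|\E|X|-\E|G|\bigr|
 =\frac m{2\sqrt n}\,|V(X)-V(G)|.
\]
Finally, $m\sqrt n\ge m\,\E|G|=\E|\ip G\Theta|=\sqrt{2/\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the coordinates of $X$ are independent copies of a fixed centered
variable with variance one and finite eighth moment. Then
$S_n=(|X|^2-n)/\sqrt n$ converges in law to $N(0,\Var(X_1^2))$, and
$\sup_n\E S_n^4<\infty$. Moreover,
\[
 |X|-\sqrt n=\frac{S_n}{1+|X|/\sqrt n},
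\]
where the denominator is at least $1$ and tends to $2$ in probability. By
uniform integrability, $V(X)\to\Var(X_1^2)/4$. Centered exponential
coordinates have $\E X_1^4=9$, so the limit is $2$. For $G$ the limit is
$1/2$. Now apply Lemma~\ref{lem:lower}.
\end{proof}

\begin{remark}\label{rem:shell}
Since $V(G)\le\Var(|G|^2)/n=2$, Lemma~\ref{lem:lower} and
Theorem~\ref{thm:main} imply the thin-shell bound $V(X)\le C$. A converse of
this kind for the Kolmogorov distance, with logarithmic losses, is discussed
in \cite[Section~1]{BCGPoincare}.
\end{remark}

\section{External inputs and two consequences}\label{sec:inputs}

\subsection{The quoted inequalities}

\begin{theorem}[{Chen and Klartag \cite[Theorems~1.1 and~1.2]{CK}}]\label{thm:CK}
Every centered isotropic log-concave $X$ in $\R^n$ satisfies
\[
 \Var(|X|^2)\le8n,\qquad \sum_{i,j,k=1}^n(\E X_iX_jX_k)^2\le4n.
\]
\end{theorem}

\begin{theorem}[{Carbery and Wright \cite[Theorem~7]{CW}}]\label{thm:CW}
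If $Y$ is a log-concave random vector in any dimension and $Q$ is a polynomial
of degree at most two, then $\E Q(Y)^4\le C\,(\E Q(Y)^2)^2$.
\end{theorem}

\begin{remark}\label{rem:letwin}
The constants in Theorem~\ref{thm:CK} play no role, and one may start instead
from the inequality $\Var(X^TMX)\le8\|M\|_{\HS}^2$ for symmetric $M$
\cite[Theorem~1.2]{Letwin}. The choice $M=I_n$ gives the first bound. As noted
in \cite{Letwin}, the choice $M=\E[X_kXX^T]$ gives
$\|M\|_{\HS}^2=\E[X_k(X^TMX-\Tr M)]\le\sqrt8\,\|M\|_{\HS}$. Summing
$\|M\|_{\HS}^2\le 8$ over $k$ yields the second bound with $8n$ in place of
$4n$.
\end{remark}

\subsection{Moments of the Gram matrix}

We use the following coordinates on symmetric $2\times2$ matrices:
\begin{equation}\label{eq:coordinates}
 \Sigma=\begin{pmatrix}1+a&z\\ z&1+b\end{pmatrix},\qquad
 r=\|\Sigma-I_2\|_{\HS}=\sqrt{a^2+b^2+2z^2}.
\end{equation}
For $x,y\in\R^n$, the pair $(\ip xg,\ip yg)$ is centered Gaussian. Its
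covariance $\Sigma(x,y)$ has coordinates
\begin{equation}\label{eq:gram}
 a=\frac{|x|^2-n}n,\qquad b=\frac{|y|^2-n}n,\qquad z=\frac{\ip xy}n.
\end{equation}
Inside integrals over $x$ and $y$, the letters $a,b,z,r$ denote these
functions. All polynomials are integrable, since log-concave laws have moments
of every order.

\begin{lemma}\label{lem:cubic}
If $i,j,k\ge0$ are integers with $i+j+k\le3$, then
\[
 \Bigl|\iint a^ib^jz^k\dd\nu(x)\dd\nu(y)\Bigr|\le\frac8{n^2}.
\]
\end{lemma}

\begin{proof}
The measure $\nu$ annihilates polynomials of degree at most two. The integrand
has degree $2i+k$ in $x$ and $2j+k$ in $y$. These degrees add up to at most
six, so the integral vanishes unless both equal three. Only $abz$ and $z^3$
remain. They are odd in $x$ and in $y$, so we may replace $\nu$ by $\mu$. This
gives
\begin{align*}
 \iint abz\dd\nu\dd\nu
 &=\frac1{n^3}\sum_{p=1}^n\bigl(\E(|X|^2-n)X_p\bigr)^2
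 \le\frac{\Var(|X|^2)}{n^3},\\
 \iint z^3\dd\nu\dd\nu
 &=\frac1{n^3}\sum_{p,q,s=1}^n(\E X_pX_qX_s)^2,
\end{align*}
where the inequality is Bessel's, for the orthonormal system $X_1,\dots,X_n$.
Both integrals are nonnegative, and Theorem~\ref{thm:CK} bounds them by
$8/n^2$.
\end{proof}

\begin{lemma}\label{lem:fourth}
We have
\[
 \iint r^4\dd|\nu|(x)\dd|\nu|(y)\le\frac C{n^2}.
\]
\end{lemma}

\begin{proof}
Since $|\nu|\le\mu+\gamma_n$, it suffices to bound $\E r^4$ when $x$ and $y$
are independent, each with law $\mu$ or $\gamma_n$. Isotropy gives
$\E z^2=1/n$, and Theorem~\ref{thm:CK} gives $\E a^2,\E b^2\le8/n$. The pair
$(x,y)$ is log-concave in $\R^{2n}$, and $a,b,z$ are quadratic polynomials in
it. By Theorem~\ref{thm:CW}, their fourth moments are at most $C/n^2$.
\end{proof}

\section{A smooth kernel for measurable test functions}\label{sec:kernel}

Let $h:\R\to\R$ be a Borel function such that
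\begin{equation}\label{eq:growth}
 |h(s)|\le1+s^2\qquad(s\in\R).
\end{equation}
For a positive semidefinite $2\times2$ matrix $\Sigma$, define
\[
 K(\Sigma)=\E\,h(\xi_1)h(\xi_2),\qquad (\xi_1,\xi_2)\sim N(0,\Sigma).
\]
This function does not depend on $n$ or $\mu$.

\begin{lemma}\label{lem:taylor}
There is a polynomial $P(a,b,z)$ of degree at most three, with coefficients
bounded by $C$, such that in the coordinates \eqref{eq:coordinates}
\[
 |K(\Sigma)-P(a,b,z)|\le Cr^4
\]
for every positive semidefinite $\Sigma$. The constants do not depend on $h$.
\end{lemma}

\begin{proof}
On the compact convex set $\{r\le1/2\}$ the eigenvalues of $\Sigma$ lie in
$[1/2,3/2]$, and
\[
 K(\Sigma)=\int_{\R^2}h(w_1)h(w_2)\,p_\Sigma(w)\dd w,\qquad
 p_\Sigma(w)=\frac{e^{-\ip{\Sigma^{-1}w}w/2}}{2\pi\sqrt{\det\Sigma}}.
\]
A partial derivative of $p_\Sigma(w)$ in $(a,b,z)$ of order at most four is
$p_\Sigma(w)$ times a polynomial in $w$ of degree at most eight, whose
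coefficients are continuous in $\Sigma$. On this set it is therefore bounded
by $C(1+|w|)^8e^{-|w|^2/3}$. By \eqref{eq:growth} we may differentiate under
the integral sign, and all derivatives of $K$ of order at most four are
bounded by $C$ on $\{r<1/2\}$. Let $P$ be the cubic Taylor polynomial of $K$
at $I_2$. Taylor's theorem proves the claim for $r<1/2$.

For $r\ge1/2$ we have $|K(\Sigma)|\le\E(1+|\xi|^2)^2\le C(1+r)^2$ and
$|P|\le C(1+r)^3$. Both are at most $Cr^4$.
\end{proof}

\section{Proof of the upper bound}\label{sec:proof}

\begin{proposition}\label{prop:test}
For every Borel function $h$ satisfying \eqref{eq:growth},
\[
 \E\Bigl(\int h(\ip xg)\dd\nu(x)\Bigr)^2\le\frac C{n^2}.
\]
\end{proposition}

\begin{proof}
Write the square as a double integral and take the expectation over $g$ first.
Fubini's theorem applies by \eqref{eq:growth}. With $P$ as in
Lemma~\ref{lem:taylor}, the left-hand side equals
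\[
 \iint K(\Sigma(x,y))\dd\nu(x)\dd\nu(y)
 \le\iint P(a,b,z)\dd\nu\dd\nu+C\iint r^4\dd|\nu|\dd|\nu|.
\]
The two terms on the right are at most $C/n^2$ by Lemmas~\ref{lem:cubic}
and~\ref{lem:fourth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\in\R$ and take
\[
 h=(1+t^2)\mathbf 1_{(t,\infty)}\quad\text{if }t\ge0,\qquad
 h=(1+t^2)\mathbf 1_{(-\infty,t]}\quad\text{if }t<0.
\]
Then \eqref{eq:growth} holds. Since $\nu(\R^n)=0$, we have
$\int h(\ip xg)\dd\nu(x)=\pm(1+t^2)H_g(t)$. Proposition~\ref{prop:test} gives
\[
 \bigl(\E H_g(t)^2\bigr)^{1/2}\le\frac C{n(1+t^2)}.
\]
By Lemma~\ref{lem:direction} and Minkowski's integral inequality,
\[
 \bigl(\E W_1(\mu_\Theta,\gamma_1)^2\bigr)^{1/2}
 \le\int_\R\bigl(\E H_g(t)^2\bigr)^{1/2}\dd t\le\frac{\pi C}n.
\]
The first inequality of the theorem is Cauchy--Schwarz.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP}
M.~Anttila, K.~Ball and I.~Perissinaki,
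\emph{The central limit problem for convex bodies},
Trans. Amer. Math. Soc. \textbf{355} (2003), 4723--4735.

\bibitem{BKL}
P.~Bizeul, B.~Klartag and J.~Lehec,
\emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture},
arXiv:2610.05474.

\bibitem{BCG}
S.~G.~Bobkov, G.~P.~Chistyakov and F.~G\"otze,
\emph{Normal approximation for weighted sums under a second-order correlation
condition}, Ann. Probab. \textbf{48} (2020), 1202--1219.

\bibitem{BCGPoincare}
S.~G.~Bobkov, G.~P.~Chistyakov and F.~G\"otze,
\emph{Poincar\'e inequalities and normal approximation for weighted sums},
arXiv:2011.09237.

\bibitem{BCGexp}
S.~G.~Bobkov, G.~P.~Chistyakov and F.~G\"otze,
\emph{Asymptotic expansions and two-sided bounds in randomized central limit
theorems}, arXiv:2308.02693.

\bibitem{CW}
A.~Carbery and J.~Wright,
\emph{Distributional and $L^q$ norm inequalities for polynomials over convex
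bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

\bibitem{CK}
Y.~Chen and B.~Klartag,
\emph{Digesting the proof of the sharp thin-shell inequality},
arXiv:2607.23307.

\bibitem{DZ}
L.~D\"umbgen and P.~Zerial,
\emph{On low-dimensional projections of high-dimensional distributions},
arXiv:1107.0417.

\bibitem{Hu}
X.~Hu,
\emph{The optimal rate in the averaged random-marginal central limit theorem
for log-concave measures}, arXiv:2608.01081.

\bibitem{KlartagCLT}
B.~Klartag,
\emph{A central limit theorem for convex sets},
Invent. Math. \textbf{168} (2007), 91--131.

\bibitem{Klartag}
B.~Klartag,
\emph{Revisiting the Bobkov--Chistyakov--G\"otze theorem on approximately
Gaussian marginals}, arXiv:2610.16740.

\bibitem{KL}
B.~Klartag and J.~Lehec,
\emph{Thin-shell bounds via parallel coupling}, arXiv:2507.15495.

\bibitem{KS}
B.~Klartag and S.~Sodin,
\emph{Variations on the Berry--Esseen theorem},
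Theory Probab. Appl. \textbf{56} (2012), 403--419.

\bibitem{Leeb}
H.~Leeb,
\emph{On the conditional distributions of low-dimensional projections from
high-dimensional data}, Ann. Statist. \textbf{41} (2013), 464--483.

\bibitem{Letwin}
B.~Letwin,
\emph{The KLS constant is $O(\log^{1/4}n)$}, arXiv:2607.24164.

\bibitem{Reeves}
G.~Reeves,
\emph{Conditional central limit theorems for Gaussian projections},
arXiv:1612.09252.

\bibitem{Sudakov}
V.~N.~Sudakov,
\emph{Typical distributions of linear functionals in finite-dimensional spaces
of high dimension}, Soviet Math. Dokl. \textbf{19} (1978), 1578--1582.

\bibitem{Vallender}
S.~S.~Vallender,
\emph{Calculation of the Wasserstein distance between probability
distributions on the line}, Theory Probab. Appl. \textbf{18} (1974), 784--786.

\end{thebibliography}

\end{document}
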